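\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerrestate}{Theorem}
\newenvironment{restate}[1]
  {\renewcommand\theinnerrestate{#1}\innerrestate}
  {\endinnerrestate}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nd}{\mathbb{N}^d}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Counterexamples to the generalised Wilf conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subsetneq\Nd$ be a generalised numerical semigroup (GNS) with $e(S)$ minimal generators. Let $c(S)$ be the number of points of $\Nd$ that lie below a gap of $S$, and let $n(S)$ be the number of these points that belong to $S$. The generalised Wilf conjecture of Cisto, DiPasquale, Failla, Flores, Peterson and Utano states that $e(S)n(S)\geq d\,c(S)$. We show that it is false, and that it fails by a power of the dimension: for every $d\geq 10^{83}$ we construct a GNS with $e(S)n(S)\leq 6d^{24/25}c(S)$.
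We also show that an inequality of Wilf's shape does hold in every dimension. Every GNS with $\tau(S)$ Frobenius allowable gaps satisfies $c(S)\leq 2^{12}\min\{d,\tau(S)\}\,e(S)n(S)$. In particular, for Frobenius GNS the constant does not depend on $d$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a submonoid $S$ of $\N$ that omits only finitely many numbers. Let $F(S)$ be the largest number omitted, $n(S)$ the number of elements of $S$ below $F(S)$, and $e(S)$ the number of minimal generators. In 1978 Wilf \cite{Wilf} asked whether we always have
$$e(S)n(S)\geq F(S)+1.$$
This is known when $e(S)\leq 3$ \cite{FGH}, and when $F(S)$ is less than three times the smallest generator \cite{Eliahou}. Zhai \cite{Zhai} proved an asymptotic version for fixed $e(S)$. A recent preprint of Svoray \cite{Svoray} shows that there are at most finitely many exceptions.

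A \emph{generalised numerical semigroup} (GNS) is a submonoid $S$ of $\Nd$ whose set of \emph{gaps} $\Hs(S)=\Nd\setminus S$ is finite. We always assume that $S\neq\Nd$. A GNS has a unique minimal generating set $G(S)$, which is finite \cite{CFU}, and we write $e(S)=|G(S)|$. We denote the coordinates of a point $x$ by $x^{(i)}$, and $x\leq y$ means that $x^{(i)}\leq y^{(i)}$ for all $i$.

When $d\geq 2$ there is usually no largest gap. Singhal and Lin \cite{SL} proved that the maximal gaps are exactly the \emph{Frobenius allowable} gaps of \cite{CFPU}. Following them, we write $FA(S)$ for the set of these gaps and $\tau(S)$ for their number. If $\tau(S)=1$ then $S$ is called a \emph{Frobenius GNS}. The part played by the interval $[0,F(S)]$ is now taken by the set
$$C(S)=\{x\in\Nd\mid x\leq F\text{ for some }F\in FA(S)\}.$$
We put
$$L(S)=S\cap C(S),\qquad c(S)=|C(S)|,\qquad n(S)=|L(S)|.$$

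Failla, Peterson and Utano \cite{FPU} asked how Wilf's question should be extended to GNS. One extension, which depends on a monomial order and which we do not consider here, was given in \cite{GMV}. Cisto, DiPasquale, Failla, Flores, Peterson and Utano proposed the following one, which has become known as the generalised Wilf conjecture.

\begin{conjecture}[\cite{CDFFPU}]\label{GWC}
Every GNS $S\subseteq\Nd$ satisfies
$$e(S)n(S)\geq d\,c(S).$$
\end{conjecture}

The authors of \cite{CDFFPU} prove it for irreducible GNS and for GNS with $n(S)=1$. They show that it is preserved by an operation called thickening, and they give computational evidence. Further families are treated by Cisto and Navarra \cite{CN}. Recently Bhardwaj, Cisto and Deshpande \cite{BCD} proved it for all GNS of the smallest possible embedding dimension $e(S)=2d$. Our main result is that the conjecture is false, and that it cannot be repaired by a constant factor.

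\begin{restate}{\ref{counterexample}}
For every $d\geq 10^{83}$ there is a GNS $S\subseteq\Nd$ with
$$e(S)n(S)\leq 6\,d^{24/25}\,c(S)<d\,c(S).$$
\end{restate}

The construction is explicit and its verification needs no computer. We have not tried to optimise the exponent or the bound on $d$. The theorem says nothing about small dimensions, and in particular nothing about Wilf's original question.

We briefly describe the idea. We first build a GNS $T$ of lower dimension, with a distinguished coordinate called the height and a maximal gap $F$ of height $N-1$. We then replace each coordinate by a large block of coordinates, the block for the height being much the largest. One would expect each of the $N$ heights $N,\dots,2N-1$ over $F$ to need generators of its own. In our example only the first of them is expensive. The higher points are sums of generators that we call pillars, and there are few of these. Most of $L(S)$ comes from other generators, called rows. Rows and pillars compete for the same coordinates, so the pillars add very little to $L(S)$. This saves a factor of order $N$.

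It is then natural to ask whether $c(S)$ is bounded by any multiple of $e(S)n(S)$ in a fixed dimension. The known general bounds involve other invariants. We have $c(S)\leq m(S)n(S)$, where $m(S)$ is the multiplicity \cite{CDFFPU}. We also have $c(S)\leq (t(S)+1)n(S)$, where $t(S)$ is the type. This was proved for Frobenius GNS in \cite{SL} and for all GNS in \cite{BCD}. Neither $m(S)$ nor $t(S)$ is bounded in terms of $e(S)$. To our knowledge, the following is the first inequality of Wilf's shape that holds for all GNS in dimensions $d\geq 2$.

\begin{restate}{\ref{upper bound}}
Every GNS $S\subseteq\Nd$ satisfies
$$c(S)\leq 2^{12}\min\{d,\tau(S)\}\,e(S)n(S).$$
\end{restate}

Thus in each dimension Conjecture \ref{GWC} is true up to a constant factor. The best such factor is unbounded, and for large $d$ it lies between two positive powers of $d$.

\section{Inflating a GNS}

Partition $\{1,\dots,d\}$ into $q$ nonempty blocks. Let $\pi:\Nd\to\N^q$ be the homomorphism that adds up the coordinates in each block. Given a GNS $T\subseteq\N^q$, we call $\pi^{-1}(T)$ an \emph{inflation} of $T$. For $q=1$ these are the $T$-graded GNS studied in \cite{CN,BCD}.

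\begin{lemma}\label{inflation}
The inflation $S=\pi^{-1}(T)$ is a GNS, and
$$C(S)=\pi^{-1}(C(T)),\qquad L(S)=\pi^{-1}(L(T)).$$
If $G$ generates $T$, then $\pi^{-1}(G)$ generates $S$.
\end{lemma}
\begin{proof}
The map $\pi$ is surjective with finite fibres, so $S$ is a GNS with $\Hs(S)=\pi^{-1}(\Hs(T))$. If $y\leq y'$ then $\pi(y)\leq\pi(y')$. Conversely, if $\pi(y)\leq z$, then there is $y'\geq y$ with $\pi(y')=z$. This gives the formula for $C(S)$, and hence the one for $L(S)$.

Suppose that $\pi(y)=z_1+\dots+z_m$. Write $y$ as a sum of unit vectors and share out the unit vectors of each block. This gives $y=y_1+\dots+y_m$ with $\pi(y_i)=z_i$, and the last claim follows.
\end{proof}

\section{A GNS built from rows and pillars}\label{construction}

Throughout this section and the next, $N\geq 1000$ is an integer and
$$r=100N,\qquad R=Nr=100N^2,\qquad K=N(N+2).$$
Take pairwise disjoint sets $U,V_0,V_1,\dots,V_{2N}$ with
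$$|U|=25R,\qquad |V_j|=10R.$$
We call the sets $V_j$ \emph{columns}. Let $V$ be the union of the columns and let $\Omega=U\cup V$. Put
$$v=|V|=(20N+10)R,\qquad D=|\Omega|=v+25R.$$
For $x\in\N^\Omega$ we write $|x|$, $|x|_U$ and $|x|_j$ for the sum of its coordinates in $\Omega$, $U$ and $V_j$ respectively. The unit vectors are denoted by $\eps_\omega$, and the indicator vector of $W\subseteq\Omega$ by $\one_W$.

We work with points $z=(a,x)$ of $\N\times\N^\Omega$, and call $a$ the \emph{height} of $z$. A \emph{square} is a point $(0,2\eps_\omega)$. A \emph{token} is either a square or the point $(1,0)$. Every $z=(a,x)$ is uniquely a sum of tokens and a point $(0,\bar x)$ with $\bar x\leq\one_\Omega$. The number of tokens in this sum is
$$k(z)=a+\sum_{\omega\in\Omega}\lfloor x^{(\omega)}/2\rfloor.$$
Note that $k(z+z')\geq k(z)+k(z')$, and that for every $W\subseteq\Omega$ we have
\begin{equation}\label{capacity}
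\sum_{\omega\in W}x^{(\omega)}\leq |W|+2k(z).
\end{equation}
Let $F=(N-1,\one_\Omega)$. The minimal points that are not $\leq F$ are the squares and the point $(N,0)$. We call these points \emph{exits}.

\begin{definition}
Let $T$ be the submonoid of $\N\times\N^\Omega$ generated by the following points.
\begin{itemize}
\item \emph{Rows.} The points $(0,x)$ with $|x|_U=0$ and $r\leq |x|_j\leq 10r+2$ for every $j$.
\item \emph{Pillars.} The points $z=(a,x)$ with $a\leq 2$, $k(z)\geq 1$ and $|x|\leq 21R$, for which there are indices $j_1\neq j_2$ such that
$$|x|_{j_1}\geq 10R-30r,\qquad \sum_{j\neq j_1,j_2}|x|_j\leq r+2.$$
\item \emph{Caps.} The points $(N,u)$ and $(a,2\eps_\omega+u)$, where $u\leq\one_U$, $a\leq N-1$ and $\omega\in\Omega$.
\item \emph{Fillers.} The points $z=(a,x)$ with $a\leq 2N$, $k(z)\geq N$ and $|x|\leq 21R$.
\end{itemize}
\end{definition}

Note that every exit is a cap. We next define a region that will turn out to contain no gaps.

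\begin{definition}
Let $I$ be the set of points $z=(a,x)$ that satisfy at least one of the following:\\
i) $k(z)\geq K$.\\
ii) $|x|\geq v-3R$ and $k(z)\geq N$.\\
iii) $|x|\geq v-3R$ and $z=\xi+(a',x')$, where $\xi$ is an exit, $(a',x')\in\N\times\N^\Omega$ and $|x'|_j\geq R$ for every $j$.
\end{definition}

Each of the three conditions is preserved when $z$ increases, so $I$ is upward closed. By i), its complement is finite. Also $F\notin I$, since $k(F)=N-1$ and no exit lies below $F$.

In the next proof we repeatedly split a vector with coordinate sum $s$ into $m$ vectors with coordinate sums $\lfloor s/m\rfloor$ or $\lceil s/m\rceil$. We call this splitting it \emph{evenly}.

\begin{lemma}\label{I in T}
We have $I\subseteq T$.
\end{lemma}
\begin{proof}
Let $z=(a,x)\in I$. We distinguish three cases.

\emph{Case 1: $k(z)\geq K$.} We have $|\bar x|\leq D\leq 20R(N+2)$. Split $\bar x$ evenly into $N+2$ parts, and add $N$ of the tokens of $z$ to each part. Since $20R+2N\leq 21R$, this gives $N+2$ fillers of height at most $N$. Among the unused tokens, each square is a cap, and so is each group of $N$ copies of $(1,0)$. Fewer than $N$ copies of $(1,0)$ are left. We add them to one of the fillers, which remains a filler. Hence $z\in T$.

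\emph{Case 2: $k(z)\leq N$ and iii) holds.} Write $z=\xi+(a',x')$ as in iii). If $\xi=(N,0)$ then $a'=0$, and if $\xi$ is a square then $a'\leq N-1$. The part of $x'$ supported on $U$ is a sum of squares and a vector $u\leq\one_U$. These squares are caps, and so is $\xi+(a',u)$. By \eqref{capacity} we have $R\leq |x'|_j\leq 10R+2N$ for every $j$. Splitting each column of $x'$ evenly into $N$ parts writes the rest of $z$ as a sum of $N$ rows. Hence $z\in T$.

\emph{Case 3: neither of the above holds.} Then $|x|\geq v-3R$ and $N\leq k(z)<K$. Since $2K\leq R$, we get
$$\sum_j\big(10R-|\bar x|_j\big)=v-|\bar x|+|\bar x|_U\leq 3R+2K+25R\leq 29R.$$
Call a column \emph{full} if $|\bar x|_j\geq 10R-30r$. As $R=Nr$, fewer than $N$ columns fail to be full. So at least $N+1$ columns are full. Split the part of $\bar x$ supported on $U$ evenly into vectors $u_1,\dots,u_N$, so that $|u_i|\leq 25r$.

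First suppose that $k(z)\geq N+1$. Divide the $2N+1$ columns into $N$ pairs and one single column, so that each of these $N+1$ groups contains a full column. Restrict $\bar x$ to each group, add $u_i$ to the $i^{th}$ pair, and add one token of $z$ to each group. Since $20R+25r+2\leq 21R$, we obtain $N+1$ pillars of height at most $1$. As in Case 1, the unused tokens form caps, apart from fewer than $N$ copies of $(1,0)$. We add these copies to distinct pillars. Hence $z\in T$.

Now suppose that $k(z)=N$. Then $z$ either has a square among its tokens or has height $N$, so $z-(0,\bar x)$ lies above an exit. Since iii) fails, there is a column $V_{j_0}$ with $|\bar x|_{j_0}<R$. This column is not full. Split the restriction of $\bar x$ to it evenly into $w_1,\dots,w_N$, so that $|w_i|\leq r$. Divide the other $2N$ columns into $N$ pairs, each containing a full column. To the restriction of $\bar x$ to the $i^{th}$ pair add $u_i$, $w_i$ and one token. Since $20R+26r+2\leq 21R$, this writes $z$ as a sum of $N$ pillars.
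\end{proof}

We now show that outside $I$, the only large elements of $T$ have height $0$ and are supported on $V$.

\begin{lemma}\label{T outside I}
Suppose that $z=(a,x)\in T\setminus I$ and $|x|\geq v-3R$. Then $a=0$ and $x\leq\one_V$.
\end{lemma}
\begin{proof}
Since ii) fails, we have $k(z)\leq N-1$. Write $z$ as a sum of generators, and let $i$ be the number of rows used. No filler and no cap of the form $(N,u)$ can occur. Each pillar and each cap contains a token, so at most $N-1$ of them occur. In particular the caps contribute at most $2N$ to the coordinates in $V$.

Suppose that a pillar occurs, and consider its column $V_{j_1}$. By \eqref{capacity},
$$ir+10R-30r\leq |x|_{j_1}\leq 10R+2N.$$
As $2N<r$, this gives $i\leq 30$. Each pillar singles out two columns $V_{j_1},V_{j_2}$, so we can find three columns that are not singled out by any pillar in the sum. To these three columns the rows contribute at most $90(10r+2)$, the pillars at most $N(r+2)$, and the caps at most $2N$. By \eqref{capacity}, all the other coordinates of $x$ add up to at most $D-30R+2N=v-5R+2N$. Therefore
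$$|x|\leq v-4R+900r+6N+180<v-4R+901r<v-3R.$$
This is a contradiction, so no pillar occurs.

Next suppose that a cap occurs, and let $\xi$ be its square. If $i\geq N$, then the rows contribute at least $R$ to every column and iii) holds. So $i\leq N-1$. Moreover, as iii) fails for the exit $\xi$, some column satisfies $|x|_{j_0}\leq R+1$. To the other $2N$ columns the rows contribute at most
$$2N(N-1)(10r+2)\leq v-30R+4N^2,$$
and the caps at most $2N$. Finally $|x|_U\leq 25R+2N$ by \eqref{capacity}. Therefore
$$|x|\leq v-4R+4N^2+4N+1<v-3R,$$
which is again a contradiction.

So $z$ is a sum of rows. Hence $a=0$ and $x$ is supported on $V$. If $x\not\leq\one_V$, then $z$ lies above a square, and as before some column has $|x|_{j_0}\leq R+1$. Applying \eqref{capacity} to the other columns gives $|x|\leq v-9R+2N+1<v-3R$. We conclude that $x\leq\one_V$.
\end{proof}

\begin{proposition}\label{structure}
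The monoid $T$ is a GNS and $F$ is a gap of $T$. Every $z=(a,x)\in L(T)$ satisfies one of the following:\\
i) $a=0$ and $x\leq\one_V$.\\
ii) $k(z)<K$ and $|x|<v-3R$.
\end{proposition}
\begin{proof}
By Lemma \ref{I in T}, $T$ has finite complement. Since $F\notin I$, Lemma \ref{T outside I} shows that $F\notin T$. As $I$ is upward closed and contained in $T$, no point of $I$ lies below a gap. So $L(T)\subseteq T\setminus I$. Every point outside $I$ has $k(z)<K$, and the claim follows from Lemma \ref{T outside I}.
\end{proof}

\section{Failure of the generalised Wilf conjecture}

In this section we inflate $T$ and estimate the three invariants. Fix $d\geq 10^{83}$ and put
$$N=\left\lfloor \tfrac12 d^{1/25}\right\rfloor,\qquad M=(2N)^{10}.$$
Since $10^{83}>2000^{25}$ we have $N\geq 1000$, so Section \ref{construction} applies. We also have
\begin{equation}\label{size of d}
(2N)^{25}\leq d,\qquad d+1\leq (2N+2)^{25}\leq M^3.
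\end{equation}
Moreover $D=100N^2(20N+35)\leq 2004N^3$, and hence
\begin{equation}\label{size of D}
4N(DM^2+1)\leq 8200N^4(2N)^{20}\leq (2N)^{25}\leq d.
\end{equation}
In particular $d_1=d-DM$ is positive. Partition $\{1,\dots,d\}$ into one block of size $d_1$, for the height, and one block of size $M$ for each $\omega\in\Omega$. Let $\pi:\Nd\to\N\times\N^\Omega$ be the corresponding map, and let
$$S=\pi^{-1}(T).$$
We will use the standard estimate $\binom{a}{b}\leq(2.75\,a/b)^b$. It is convenient to write
$$Q=\binom{d_1+N-1}{N-1}(M+1)^{25R}.$$
This is the number of points of $\Nd$ whose image $(a,u)$ satisfies $a\leq N-1$ and $u\leq\one_U$.

\begin{lemma}\label{count c}
We have $c(S)\geq Q(M+1)^v$.
\end{lemma}
\begin{proof}
Since $F$ is a gap of $T$, Lemma \ref{inflation} shows that $C(S)$ contains every $y$ with $\pi(y)\leq F$. There are $Q(M+1)^v$ such points.
\end{proof}

\begin{lemma}\label{count n}
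We have $n(S)\leq 2(M+1)^v$.
\end{lemma}
\begin{proof}
By Lemma \ref{inflation}, we have to count the preimages of the points described in Proposition \ref{structure}. The points of the first kind have $(M+1)^v$ preimages in total.

A preimage of a point $(a,x)$ of the second kind is the sum of at most $2K$ unit vectors and a preimage of $(0,\bar x)$. Here $\bar x$ has $\mu$ zero coordinates for some $\mu>D-v+3R=28R$, and $(0,\bar x)$ has $M^{D-\mu}$ preimages. For such $\mu$ we have
$$\frac{2.75D}{\mu}\leq\frac{2.75(20N+35)}{28}\leq 2N=M^{1/10}.$$
Therefore
$$\sum_{\mu> 28R}\binom{D}{\mu}M^{D-\mu}\leq M^D\sum_{\mu> 28R}M^{-9\mu/10}\leq M^{D-25.2R}=M^{v-R/5}.$$
By \eqref{size of d}, the number of choices for the sum of unit vectors is at most $(d+1)^{2K}\leq M^{6K}\leq M^{R/10}$. So the points of the second kind have at most $M^v$ preimages.
\end{proof}

\begin{lemma}\label{count e}
We have $e(S)\leq\frac{5d}{4N}\,Q$.
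\end{lemma}
\begin{proof}
By Lemma \ref{inflation}, it is enough to count the preimages of the generators of $T$. The caps $(N,u)$ have
$$\binom{d_1+N-1}{N}(M+1)^{25R}=\frac{d_1}{N}\,Q$$
preimages. A preimage of a cap $(a,2\eps_\omega+u)$ is the sum of a preimage of a square and a preimage of $(a,u)$. So these caps have at most $DM^2Q$ preimages.

A row has $|x|\leq(2N+1)(10r+2)\leq 21R$. Thus all rows, pillars and fillers satisfy $a\leq 2N$ and $|x|\leq 21R$. The number of their preimages is at most
$$(d+1)^{2N}\binom{DM+21R}{21R}\leq M^{6N}(3NM)^{21R}\leq M^{6N+24R}\leq Q.$$
Here we used $2.75(20N+56)/21\leq 3N\leq M^{1/7}$. Adding up and using \eqref{size of D}, we get
\[
e(S)\leq\left(\frac dN+DM^2+1\right)Q\leq\frac{5d}{4N}\,Q.\qedhere
\]
\end{proof}

Combining the three lemmas, we obtain our main result.

\begin{theorem}\label{counterexample}
For every $d\geq 10^{83}$ there is a GNS $S\subseteq\Nd$ with
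$$e(S)n(S)\leq 6\,d^{24/25}\,c(S)<d\,c(S).$$
\end{theorem}
\begin{proof}
Lemmas \ref{count c}, \ref{count n} and \ref{count e} give
$$e(S)n(S)\leq\frac{5d}{2N}\,c(S).$$
Since $2N>d^{1/25}-2$ and $d^{1/25}\geq 2000$, we have $5d/(2N)\leq 6d^{24/25}<d$.
\end{proof}

\section{An inequality of Wilf type for all GNS}

In this section $S\subseteq\Nd$ is an arbitrary GNS, and we write $C=C(S)$ and $c=c(S)$. We will bound $e(S)n(S)$ from below by exhibiting many pairs in $L(S)\times G(S)$. As in Zhai's argument for numerical semigroups \cite{Zhai}, we count along lines in the direction of a generator. The new difficulty is that the boundary of $C$ can be an arbitrary staircase.

Given $(\ell,p)\in L(S)\times G(S)$, let $w(\ell,p)$ be the first of the points $\ell+p,\ell+2p,\dots$ that is not in $C$. For $1\leq j\leq d$, let $\mathcal P_j$ be the set of pairs for which replacing the $j^{th}$ coordinate of $w(\ell,p)$ by $0$ gives a point of $C$. Our aim is to show that each $\mathcal P_j$ is large. By symmetry it is enough to treat $j=d$.

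For $p\in\Nd$ we write $p=(p',p^{(d)})$ with $p'\in\N^{d-1}$. For $y\in\N^{d-1}$ let $h(y)$ be the number of $a$ with $(y,a)\in C$. Then $h$ is non-increasing, $\sum_y h(y)=c$, and $(y,a)\in C$ if and only if $a<h(y)$.

Partition $\N$ into $\{0\}$ and the intervals $[2^m,2^{m+1})$, $m\geq 0$. A \emph{cell} is a product $Y$ of $d-1$ of these sets. We denote the least element of its $i^{th}$ factor by $Y^{(i)}$, so every $y\in Y$ has $y^{(i)}\leq 2Y^{(i)}$. Given a cell $Y$ and $H\in\{1,2,4,\dots\}$, we define
$$A=\{y\in Y\mid H\leq h(y)<2H\},\qquad A^+=\{y\in Y\mid h(y)\geq H\}.$$
Let $\phi_i$ be the number of $y\in A^+$ with $y+\eps_i\notin A^+$, where $\eps_i$ is the $i^{th}$ unit vector. Put
$$\phi(u)=\sum_{i=1}^{d-1}\phi_iu^{(i)}\quad\text{for }u\in\N^{d-1},\qquad \Phi=2\sum_{i=1}^{d-1}\phi_iY^{(i)}.$$
Thus $\phi(y)\leq\Phi$ for $y\in Y$. All of these objects depend on $(Y,H)$. The sets $A$ partition the support of $h$, and we have
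\begin{equation}\label{mass}
\frac c2\leq\sum_{Y,H}H|A|\leq c.
\end{equation}

\begin{lemma}\label{boundary}
We have $\sum_{Y,H}H\Phi\leq 8(d-1)c$. Moreover, for every $(Y,H)$ and every $u\in\N^{d-1}$, there are at most $\phi(u)$ points $y\in A$ with $y+u\notin A$.
\end{lemma}
\begin{proof}
Fix $H$ and $i$. The set $\{y\mid h(y)\geq H\}$ meets a line parallel to the $i^{th}$ axis in an initial segment, say with $\lambda$ points. This segment contributes $1$ to $\phi_i$ for each cell that it meets, and the values $Y^{(i)}$ of these cells add up to at most $2\lambda$. Hence
$$\sum_Y\phi_iY^{(i)}\leq 2\,\#\{y\mid h(y)\geq H\}.$$
The first claim follows, because $\sum_H H\,\#\{y\mid h(y)\geq H\}\leq 2c$.

For the second claim, fix a path from $0$ to $u$ that has $u^{(i)}$ steps $\eps_i$ for each $i$. If $y\in A$ and $y+u\notin A$, then $y+u\notin A^+$, since $h(y+u)\leq h(y)<2H$. So the translate of the path by $y$ leaves $A^+$ at some step. For a given step in direction $i$, this happens for at most $\phi_i$ points $y$.
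\end{proof}

Now fix $(Y,H)$ with $A\neq\emptyset$. We call $p\in G(S)$ \emph{admissible} if
$$p^{(d)}>0\qquad\text{and}\qquad H\phi(p')\leq 2\Phi\,p^{(d)}.$$

\begin{lemma}\label{admissible}
Let $y\in A$ and $a\geq h(y)$, and write $(y,a)$ as a sum of minimal generators of $S$. Then the last coordinates of the admissible summands add up to at least $H/2$.
\end{lemma}
\begin{proof}
Note that $(y,a)\in S$, because it is not in $C$. The values $\phi(p')$ of the summands add up to $\phi(y)\leq\Phi$. If $\Phi=0$, then every summand with $p^{(d)}>0$ is admissible. Otherwise each summand that is not admissible has $p^{(d)}\leq H\phi(p')/(2\Phi)$, and together they contribute at most $H/2$ to the last coordinate. In both cases the claim follows from $a\geq H$.
\end{proof}

In particular admissible generators exist. Choose one, $s$, for which $b=s^{(d)}$ is as small as possible. Put $\kappa=8\Phi/|A|$. Let $\tilde h$ be equal to $h$ on $A$ and to $0$ elsewhere. We call $y\in A$ \emph{steady} if
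$$\tilde h(y+is')\geq h(y)-i\kappa b\qquad\text{for all } i\in\N.$$
The proof of the next lemma is a discrete form of the rising sun argument of F.~Riesz.

\begin{lemma}\label{steady}
At least half of the points of $A$ are steady.
\end{lemma}
\begin{proof}
If $s'=0$ then every point is steady, so suppose that $s'\neq 0$. If $y_1\leq y_2\leq y_3$ and $y_1,y_3\in A$, then $y_2\in A$. So $A$ is a disjoint union of finite progressions with difference $s'$, none of which returns to $A$ when continued. By Lemma \ref{boundary}, their number is at most $\phi(s')\leq 2\Phi b/H$. In particular $\kappa>0$.

Along the continuation of one progression, $\tilde h$ is non-increasing and drops by less than $2H$ in total. Take the first point $y$ that is not steady, and choose $i\geq 1$ such that $\tilde h$ drops by more than $i\kappa b$ between $y$ and $y+is'$. Mark the $i$ points $y,\dots,y+(i-1)s'$, and repeat from $y+is'$ onwards. Every point that is not steady gets marked, and at most $2H/(\kappa b)$ points are marked. So the number of points of $A$ that are not steady is at most
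\[
\frac{2\Phi b}{H}\cdot\frac{2H}{\kappa b}=\frac{|A|}{2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{many pairs}
For every $j$ we have $|\mathcal P_j|\geq c/(2^{12}d)$.
\end{proposition}
\begin{proof}
Take $j=d$. Consider a pair $(Y,H)$ with $A\neq\emptyset$, and a point $z=(y,a)$ where $y\in A$ is steady and
$$h(y)\leq a<h(y)+b/2.$$
Fix an expression of $z$ as a sum of minimal generators. Let $p$ be an admissible generator that occurs in it, say $m_p$ times. Let $m$ and $i$ be integers with
$$1\leq m\leq m_p,\qquad 0\leq i\leq\frac{p^{(d)}}{2(\kappa+1)b}.$$
To these data we assign the pair $(\ell,p)$, where $\ell=z-mp+is\in S$.

We first check that $(\ell,p)\in\mathcal P_d$. Since $b\leq p^{(d)}$ and $y$ is steady, the last coordinate of $z-p+is$ satisfies
$$0\leq a-p^{(d)}+ib<h(y)-\frac{p^{(d)}}{2}+ib\leq h(y)-i\kappa b\leq\tilde h(y+is').$$
So $\tilde h(y+is')>0$, which means that $y+is'\in A$. As $h(y+is')\leq h(y-p'+is')$, we also see that $z-p+is\in C$. Hence $\ell\in L(S)$. On the other hand $z+is\notin C$, because $z\notin C$. Therefore
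$$w(\ell,p)=\ell+mp=z+is.$$
Since $(y+is',0)\in C$, the pair lies in $\mathcal P_d$.

Next we show that the pair determines all the data. It determines $m$ and $w=z+is$. The point $w'=y+is'$ lies in $A$, so it determines $(Y,H)$ and hence $s$. The point $z-s$ either has a negative coordinate or lies in $C$, because $a-b<h(y)\leq h(y-s')$ in the remaining case. So $i$ is the largest integer for which $w-is\in\Nd\setminus C$. This determines $i$ and $z$.

It remains to count. By Lemma \ref{admissible}, the number of choices of $(p,m,i)$ for a given $z$ is at least
$$\sum_{p\text{ admissible}}\frac{m_p\,p^{(d)}}{2(\kappa+1)b}\geq\frac{H}{4(\kappa+1)b}.$$
There are at least $b/2$ choices of $a$, and by Lemma \ref{steady} at least $|A|/2$ choices of $y$. Summing over the pairs $(Y,H)$ with $A\neq\emptyset$, we get
$$|\mathcal P_d|\geq\sum\frac{H|A|}{16(\kappa+1)}=\frac1{16}\sum\frac{(H|A|)^2}{8H\Phi+H|A|}.$$
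The Cauchy--Schwarz inequality, \eqref{mass} and Lemma \ref{boundary} now give
\[
|\mathcal P_d|\geq\frac1{16}\cdot\frac{(c/2)^2}{64(d-1)c+c}\geq\frac{c}{2^{12}d}.\qedhere
\]
\end{proof}

\begin{theorem}\label{upper bound}
Every GNS $S\subseteq\Nd$ satisfies
$$c(S)\leq 2^{12}\min\{d,\tau(S)\}\,e(S)n(S).$$
\end{theorem}
\begin{proof}
Suppose that $(\ell,p)\in\mathcal P_j$, and let $w=w(\ell,p)$. Then there is some $F\in FA(S)$ with $w^{(i)}\leq F^{(i)}$ for all $i\neq j$. Since $w\notin C$, we have $w^{(j)}>F^{(j)}$. So $j$ is determined by $w$ and $F$. It follows that each pair lies in at most $\min\{d,\tau(S)\}$ of the sets $\mathcal P_j$. By Proposition \ref{many pairs},
\[
\min\{d,\tau(S)\}\,e(S)n(S)\geq\sum_{j=1}^d|\mathcal P_j|\geq\frac{c(S)}{2^{12}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{Frobenius}
If $S\subseteq\Nd$ is a Frobenius GNS with Frobenius gap $F$, then
$$\prod_{i=1}^d\big(F^{(i)}+1\big)\leq 2^{12}\,e(S)n(S).$$
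\end{corollary}

\section{Further Questions}

Let $W_d$ be the infimum of $e(S)n(S)/c(S)$ over all GNS $S\subseteq\Nd$. The GNS with a single gap have $e(S)=2d$, $n(S)=1$ and $c(S)=2$. So $W_d\leq d$, and Conjecture \ref{GWC} asserts equality. We have shown that for $d\geq 10^{83}$
$$\frac{1}{2^{12}d}\leq W_d\leq 6d^{24/25},$$
and that the lower bound holds for every $d$. It would be interesting to find the true order of growth of $W_d$. We do not know whether the inequality $e(S)n(S)\geq c(S)$ holds in every dimension.

We also do not know the smallest $d$ for which $W_d<d$. In particular Conjecture \ref{GWC} remains open for $d=2$.

Finally, our counterexamples are not Frobenius GNS. Indeed, every point strictly above the gap $F$ of Section \ref{construction} lies in $I$, so all the points of $\pi^{-1}(F)$ are Frobenius allowable. The special case of Conjecture \ref{GWC} for Frobenius GNS, which is stated separately in \cite{CDFFPU}, therefore also remains open. Corollary \ref{Frobenius} proves it up to a factor of $2^{12}d$.

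\end{document}
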